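\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage[all]{xy}
\SelectTips{cm}{}

\usepackage{theorem}
\theorembodyfont{\normalfont\itshape}
\theoremstyle{change}
\newtheorem{lemma}{Lemma.}[section]
\newtheorem{prop}[lemma]{Proposition.}
\newtheorem{theorem}[lemma]{Theorem.}
\newtheorem{cor}[lemma]{Corollary.}
\theorembodyfont{\normalfont}
\newtheorem{numbered}[lemma]{$\!\!$}
\newenvironment{para}[1]%
{\begin{numbered}{\normalfont\bfseries #1}\normalfont}{\end{numbered}}
\newenvironment{proof}{\par\noindent{\em Proof. }}%
{\hspace*{\fill}$\Box$\par\medskip}

\newcommand{\ov}{\overline}
\newcommand{\kat}[1]{\text{\textbf{\textsl{#1}}}}
\newcommand{\BM}{\kat{BM}}
\newcommand{\Cosp}{\kat{Cosp}}
\newcommand{\Agg}{\kat{Agg}}
\newcommand{\K}{\kat{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\triv}{\mathsf{I}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Str}{\operatorname{Str}}
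\newcommand{\cut}{\operatorname{cut}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Cospan construction of a unital\\ Borisov--Manin category of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Kock described the morphisms of the Borisov--Manin category as cospans of
  reduced covers and refinements, in a setting where isolated edges are
  forbidden and vertices are refined only into nonempty graphs.  Here both
  restrictions are removed.  For all Joyal--Kock graphs and all substitutions,
  including units and vertexless loops, the cospans of graftings and generic
  morphisms form a category, which is identified with an elementary unital
  extension of the Borisov--Manin category.  The range of the construction is
  also determined.  In particular, a Kleisli morphism admits pushouts along all
  generic morphisms if and only if it is etale and injective on vertices.
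\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A graph with open-ended edges can be modified in two basic ways.  Some of its
open ends can be joined in pairs, which is a {\em grafting}.  Or its vertices
can be replaced by graphs with matching interfaces, which is a {\em refinement}.
Borisov and Manin~\cite{BM} organised graftings and the opposites of
refinements into a category $\BM$, and defined generalised operads as monoidal
functors that invert the graftings.  Kock~\cite[Theorem~6.6]{Kock} derived their
category from a monad on the graphical species of Joyal and Kock~\cite{JK}.
The refinements are the generic morphisms of this monad, and a morphism $T\to R$
of $\BM$ is a cospan
$$
\xymatrix@C+2.5em{ T \ar[r]^-{\text{grafting}} & S & R \ar[l]_-{\text{refinement}} }
$$
in its Kleisli category.  Such cospans are composed by pushout.

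This theorem has an {\em effectivity} hypothesis: no graph may have an isolated
edge, and the empty graph may not be substituted into a vertex.  The operads it
describes therefore have no units, either for composition or for disjoint union.
The empty graph is left out only to agree with \cite{BM}.  For the isolated
edge, a more serious reason is given in \cite[4.7 and 6.2]{Kock}.  If it is
substituted into a bivalent vertex whose two ends are grafted together, the
pushout ought to be a loop without vertices, and there is no such graph.

Units and loops have been treated in several ways.  Kaufmann and
Ward~\cite{KW} adjoin units by generators and relations, to categories whose
objects are disjoint unions of corollas.  Yau and Johnson~\cite{YJ}, and
Hackney, Robertson and Yau~\cite{HRY1,HRY2}, admit the vertexless loop as a
graph.  Raynor~\cite{Ray1,Ray2} showed that the endofunctor of \cite{JK} has to
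be corrected in order to be a monad, and constructed monads for unital modular
operads and for circuit algebras.  In her Kleisli categories the loop is
represented by a morphism from an isolated vertex to an isolated edge.  The
category $\BM$ itself has been analysed further by Berger and
Kaufmann~\cite{BK}, in the non-unital setting.  To our knowledge, the cospan
description has not been extended beyond that setting.

\bigskip

The present paper removes the effectivity hypothesis.  Let $\K$ be the Kleisli
category of the circuit-algebra monad, with all Joyal--Kock graphs as objects.
It turns out that the missing pushouts exist in $\K$, and that they are
pushouts of algebras as well (Proposition~\ref{prop:pushout}).  In the example
above the pushout is the isolated edge.  The resulting morphism from the
one-vertex wheel to the isolated edge does not preserve the interface, but it is
still generic in the sense of Weber~\cite{Weber}
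(Proposition~\ref{prop:generic}).

On the elementary side we define a category $\BM^+$.  For graphs without
isolated edges its morphisms are simpler to describe than those of $\BM$.  A
morphism $T\to R$ consists of a map on vertices, a compatible perfect matching on
the flags of $T$ and $R$ together, and a number of circles at each vertex of $R$.
There is one axiom: the two flags of each inner edge of $T$ must be joined by a
path that alternates between the matching and the edges of $R$.  Call an etale
morphism a grafting if it is bijective on vertices, and an {\em embedding} if it
is injective on vertices.

\bigskip

\noindent
{\bf Theorem \ref{thm:main}.} {\em The category of cospans of graftings and
generic morphisms in $\K$ is isomorphic to $\BM^+$.  On effective morphisms this
restricts to Kock's description of $\BM$.}

\bigskip

The same construction works with embeddings as first legs
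(Corollary~\ref{cor:emb}), and one may ask how much further it goes.  In the
effective setting, Kock remarks that pushouts exist along embeddings but not
along all etale morphisms \cite[6.2]{Kock}.  In $\K$ we answer the question for
arbitrary morphisms, and for both legs.  The {\em port-preserving} morphisms
in the statement are defined by a simple condition on arcs (\ref{def:pp}).

\bigskip

\noindent
{\bf Theorems \ref{thm:left} and \ref{thm:right}.} {\em A morphism of $\K$ admits
pushouts along all generic morphisms if and only if it is an embedding.  It
admits pushouts along all embeddings if and only if it is port-preserving.}

\bigskip

The extension has the expected operads: the monoidal functors on $\BM^+$ that
invert graftings are the unital circuit algebras (Corollary~\ref{cor:ca}).  The
last section gives two variants of the main theorem.  In one, the vertexless
loop is an object.  The other allows labels and restrictions on substitution,
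and covers in particular the connected substitutions originally considered in
\cite{JK}.

The idea of the cospan construction is Kock's.  His comparison rests on an
orthogonal factorisation system, which is lost in the presence of loops
(\ref{rem:fact}), so the comparison here is made directly.  Graph substitution
and the monad are known from the works cited above.  They are constructed again
in the form needed, so that the proofs are self-contained.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Joyal--Kock graphs and substitution}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{para}{Graphs.}
  A {\em pregraph} $R$ is a diagram of finite sets
  $$
  \xymatrix{ A_R & H_R \ar[l]_s \ar[r]^p & V_R }
  $$
  with an involution $a\mapsto a^*$ on $A_R$.  The elements of the three sets are
  {\em arcs}, {\em flags} and {\em vertices}, and $H_x:=p^{-1}(x)$.  A {\em graph}
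  \cite{JK} is a pregraph in which $s$ is injective and the involution has no
  fixpoints.  The arc $s(r)$ is pictured as leaving the vertex $p(r)$.  The arcs
  in $\partial R:=A_R\setminus s(H_R)$ are the {\em ports}.  An {\em edge} is an
  orbit $\{a,a^*\}$.  It is {\em inner} if neither arc is a port, and {\em
  isolated} if both are.

  The {\em unit graph} $\triv$ is a single isolated edge.  The {\em corolla} $C_N$
  has one vertex, flags $N$ and arcs $N+N^*$, with $s(n)=n$.  We write $\bullet$
  for $C_\emptyset$, and $+$ or $\sum$ for disjoint union.  An {\em aggregate} is a
  disjoint union of corollas.
\end{para}

\begin{para}{Etale morphisms.}
  An {\em etale morphism} consists of maps on arcs, flags and vertices that commute
  with $s$, $p$ and the involutions, and that take each $H_x$ bijectively to the
  flags at the image of $x$.  It is an {\em embedding} if it is injective on
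  vertices (cf.~\cite{HRY1}), and a {\em grafting} if it is bijective on vertices.
  Between graphs without isolated edges, the graftings are the reduced covers of
  \cite{Kock}.  In general a grafting may also create isolated edges, and it may
  send an isolated edge to any edge.
\end{para}

\begin{para}{Gluing.}
  Let $B$ and $B'$ be finite sets with fixpoint-free involutions, and let $u:N\to
  B$ and $v:N\to B'$ be injections.  Denote by $B\#_N B'$ the quotient of $B+B'$
  by the relations
  $$
  u(n)\sim v(n)^*, \qquad u(n)^*\sim v(n) \qquad (n\in N).
  $$
  The following lemma is the familiar fact behind composition of Brauer diagrams.
\end{para}

\begin{lemma}\label{lem:glue}
  The induced involution on $B\#_N B'$ has no fixpoints, and the quotient map
  induces a decomposition
  $$
  B\#_N B' \;=\; (B\setminus uN) + (B'\setminus vN) + C ,
  $$
  where $C$ is invariant under the involution.  Each class in $C$ meets both $B$
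  and $B'$, and consists of elements $a$ with $a,a^*\in uN+vN$.
\end{lemma}

\begin{proof}
  For each $n$, draw two arrows $v(n)^*\to u(n)$ and $u(n)^*\to v(n)$ on the set
  $B+B'$.  Each element has at most one incoming and at most one outgoing arrow.
  The equivalence classes are therefore directed paths and directed cycles.  The
  involution reverses directions.  It fixes no element, and it fixes no arrow,
  since it exchanges the two arrows belonging to $n$.  A direction-reversing
  symmetry of a finite path or cycle must fix an element or an arrow, so no class
  is fixed.  Each path has exactly one element without incoming arrow, and these
  are the elements outside $uN+vN$.  Take $C$ to be the set of cycles.
\end{proof}

We refer to the elements of $C$ as the {\em cycles} of the gluing.

\begin{para}{$N$-graphs (cf.~\cite{HRY2}).}
  An {\em $N$-graph} is a graph $D$ with an injection $b:N\to\partial D$, the {\em
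  boundary}, such that $L_D:=\partial D\setminus b(N)$ is invariant under the
  involution.  Thus
  \begin{equation}\label{eq:Ngraph}
    A_D = s(H_D)+b(N)+L_D .
  \end{equation}
  The edges in $L_D$ are called {\em circles}.  They are isolated edges of the
  underlying graph, and they stand for vertexless loops.  An edge contained in
  $b(N)$ is a {\em through-edge}.  Isomorphisms of $N$-graphs must respect $b$.  The
  corolla $C_N$ is an $N$-graph with $b(n)=n^*$.  Up to isomorphism it is the only
  one with a single vertex and no inner edges, through-edges or circles.
\end{para}

\begin{para}{Substitution.}\label{subst}
  Let $R$ be a graph, with an $H_x$-graph $D_x$ given for each vertex $x$.  Define
  $R\{D_x\}$ to have the vertices and flags of $\sum_x D_x$, and the arcs
  $$
  A_R\ \#_{H_R}\ \textstyle\sum_x A_{D_x},
  $$
  glued along $s$ and $b$.  By Lemma~\ref{lem:glue} this is a graph, and its set of
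  ports is
  \begin{equation}\label{eq:ports}
    \partial R+\textstyle\sum_x L_{D_x}+\{\text{cycles}\}.
  \end{equation}
  There are canonical embeddings $\iota_x:D_x\to R\{D_x\}$.  If $R$ is an
  $N$-graph then so is $R\{D_x\}$.  Its circles come from those of $R$, those of
  the $D_x$, and the cycles.  In particular, {\em circles and through-edges of $R$
  persist under substitution}.

  There are canonical isomorphisms
  \begin{equation}\label{eq:assoc}
    R\{C_{H_x}\}\cong R,\qquad C_N\{D\}\cong D,\qquad
    R\{D_x\}\{E_v\}\cong R\{D_x\{E_v\}\}.
  \end{equation}
  In the first two, each arc of a corolla is identified with one arc on the other
  side, and nothing else is identified.  In the third, both graphs have the
  vertices and flags of $\sum_v E_v$.  Both arc sets are the quotient of
  $A_R+\sum_x A_{D_x}+\sum_v A_{E_v}$ by the relations $s(r)\sim b(r)^*$ and
  $s(r)^*\sim b(r)$, where $r$ runs over the flags of $R$ and of the $D_x$.
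\end{para}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unital Borisov--Manin category of graphs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{para}{Definition of morphism.}\label{def:BM+}
  The objects of $\BM^+$ are all graphs.  A morphism $h:T\to R$ consists of the
  following data.
  \begin{enumerate}
    \item[(i)] A map $h_V:V_T\to V_R$.

    \item[(ii)] A finite set $L_h$ over $V_R$, and a fixpoint-free involution $j_h$
    on
    $$
    W_h:=H_T+H_R+L_h
    $$
    that preserves $L_h$ and commutes with the projection $W_h\to V_R$.  This
    projection is $h_Vp$ on $H_T$ and $p$ on $H_R$.

    \item[(iii)] An equivariant map $h_A:A_T\to\Str(h)$ with $h_A(s(t))=[t]$ for
    all $t\in H_T$.  Here
    $$
    \Str(h):=A_R\ \#_{H_R}\ W_h ,
    $$
    glued along $s$ and the inclusion, is the set of (oriented) {\em strands}.
  \end{enumerate}
  Data that differ only by a renaming of the elements of $L_h$ are identified.
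\end{para}

\begin{para}{Sources without isolated edges.}\label{edgeaxiom}
  If $T$ has no isolated edges, every arc is of the form $s(t)$ or $s(t)^*$, so
  there is at most one $h_A$.  It exists if and only if $[t]=[j_h t']$ whenever
  $s(t)=s(t')^*$.  Following the arrows in the proof of Lemma~\ref{lem:glue}, this
  condition reads as follows.
  \begin{quote}
    (E) Let $t,t'$ be the flags of an inner edge of $T$.  Start at $t$, and
    alternately apply $j_h$ and cross an inner edge of $R$, for as long as possible.
    Then the walk ends at $t'$.
  \end{quote}
  In this case $L_h$ amounts to a number of circles at each vertex of $R$.
\end{para}

\begin{para}{Composition.}\label{comp}
  For $h:T\to R$ and $k:R\to Q$, put
  $$
  (kh)_V:=k_Vh_V, \qquad W_{kh}:=W_k\ \#_{H_R}\ W_h ,
  $$
  glued along the two inclusions.  By Lemma~\ref{lem:glue} we have
  $W_{kh}=H_T+H_Q+L_{kh}$, where $L_{kh}$ consists of $L_h$, $L_k$ and the cycles.
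  The map $W_k\to W_{kh}$ induces $\Str(k)\to\Str(kh)$.  Consider the two
  equivariant maps
  $$
  A_R\stackrel{k_A}{\longrightarrow}\Str(k)\longrightarrow\Str(kh),\qquad
  W_h\longrightarrow W_{kh}\longrightarrow\Str(kh).
  $$
  For $r\in H_R$, they send $s(r)$ and $j_h(r)$ to the same strand, namely that of
  $r\in W_k$.  So they define a map $\Str(h)\to\Str(kh)$, and $(kh)_A$ is its
  composite with $h_A$.

  The identity of $R$ has $L=\emptyset$, its involution exchanges the two copies of
  $H_R$, and its arc map is the canonical bijection $A_R\to\Str(\id)$.  The category
  axioms will follow from the proof of Theorem~\ref{thm:main}.  All the
  constructions respect disjoint union, which makes $\BM^+$ symmetric monoidal.
\end{para}

\begin{para}{Examples.}
  There is a morphism $\emptyset\to\bullet$ with $n$ circles for each $n\geq0$.
  The one with $n=0$ is the unit for disjoint union.  The unit for composition is
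  the morphism $\emptyset\to C_2$ that matches the two flags and has no circles.
  Following it by the contraction $C_2\to\bullet$ gives the morphism
  $\emptyset\to\bullet$ with one circle.
\end{para}

Call $h:T\to R$ {\em effective} if $T$ and $R$ have no isolated edges, $h_V$ is
surjective, $L_h$ is empty, and $j_h$ does not match two flags of $R$.

\begin{prop}\label{prop:BM}
  The effective morphisms, with the composition of \ref{comp}, form a category
  equivalent to the Borisov--Manin category $\BM$.
\end{prop}

\begin{proof}
  A graph without isolated edges is determined by $p:H\to V$ and the pairs of
  flags that form inner edges, which is to say by a graph in the sense of
  \cite{BM}.  By the axioms as listed in \cite[\S2]{Kock}, a morphism $T\to R$ of
  $\BM$ consists of a surjection $h_V$, an injection $h^F:H_R\to H_T$ over $V_R$, and
  a fixpoint-free involution over $V_R$ on the complement of its image.  It is
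  required that each inner edge of $T$ is either an orbit of this involution, or
  the image under $h^F$ of an inner edge of $R$.

  The injection and the involution together are the same thing as an involution
  $j_h$ as in \ref{def:BM+}(ii), with $L_h$ empty, that matches no two flags of
  $R$.  The walk in (E) then applies $j_h$ at most twice, so (E) is exactly the
  requirement on inner edges.  Gluing two such involutions creates no cycles, by
  the last statement of Lemma~\ref{lem:glue}.  It composes the injections and takes
  the union of the involutions on the complements.  This is the composition law of
  $\BM$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unital monad, Kleisli category, and generic morphisms}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{para}{Graphical species \cite{JK}.}\label{species}
  A {\em graphical species} $F$ consists of a set $F_0$ of colours with an
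  involution, a functor $N\mapsto F[N]$ on finite sets and bijections, and natural
  maps $F[N]\to F_0^N$.  A pregraph $X$ is a graphical species: its colours are its
  arcs, and an element of $X[N]$ is a vertex $x$ with a bijection $N\to H_x$,
  coloured by means of $s$.  A morphism $\phi:X\to F$ thus consists of an
  equivariant map $\phi:A_X\to F_0$ and, for each vertex $x$, an element
  $\phi(x)\in F[H_x]$ with colours $r\mapsto\phi(s(r))$.  Between graphs these are
  the etale morphisms.
\end{para}

\begin{para}{Monad.}
  Let $\ov F$ have the same colours as $F$, and let $\ov F[N]$ be the set of
  isomorphism classes of pairs $(D,\phi)$, with $D$ an arbitrary $N$-graph and
  $\phi:D\to F$.  The colours of $(D,\phi)$ are $n\mapsto\phi(b(n)^*)$.

  Let $R$ be a graph and $f:R\to\ov F$ a morphism.  Choose representatives
  $f(x)=(D_x,\phi_x)$.  Since $f(s(r))=\phi_x(b(r)^*)$ for $r\in H_x$, the
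  $\phi_x$ and the arc map of $f$ glue to a morphism
  $$
  f^\sharp : R\{D_x\}\longrightarrow F .
  $$
  Other representatives give an isomorphic result, compatibly with the maps from
  $A_R$.  Letting $R$ run over $N$-graphs we obtain a natural map $\ov{\ov
  F}\to\ov F$, and corollas give a natural map $F\to\ov F$.  By \eqref{eq:assoc},
  these make $F\mapsto\ov F$ a monad.

  This is a presentation by substitution of Raynor's monad for circuit algebras
  \cite{Ray2}, in the style of \cite{HRY2}.  Only the description just given will
  be used.  The monad of \cite{Kock} is the submonad in which $D$ is {\em
  effective}, that is, nonempty and without isolated edges.
\end{para}

\begin{para}{Kleisli category.}
  The category $\K$ has all graphs as objects, and a morphism $f:R\to Y$ is a
  morphism of species $R\to\ov Y$.  So $f$ sends arcs to arcs, and it sends each
  vertex $x$ to an $H_x$-graph $f(x)$ etale over $Y$.  For $u:Y\to Z$, the graph
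  $uf(x)$ is obtained from $f(x)$ by substituting $u(y)$ into each vertex lying
  over $y$.  The etale morphisms are those for which every $f(x)$ is a corolla.

  Let $n_f(x,y)$ be the number of vertices of $f(x)$ lying over $y$.  We regard
  this matrix as an additive map $n_f:\N^{V_Y}\to\N^{V_R}$.  Then
  $n_{uf}=n_fn_u$.
\end{para}

\begin{lemma}\label{lem:iso}
  Every isomorphism in $\K$ is an isomorphism of graphs.
\end{lemma}

\begin{proof}
  Let $f$ and $u$ be mutually inverse.  Then $n_f$ and $n_u$ are permutation
  matrices, so each $f(x)$ and each $u(y)$ has one vertex.  None of them has a
  circle or a through-edge, since it would persist in the composite.  An inner edge
  of $f(x)$ would therefore give an inner edge of the corolla $uf(x)$.  So $f$ is
  etale, and likewise $u$.
\end{proof}

\begin{para}{Refinements and generic morphisms.}
  Each substitution gives a morphism $\rho:R\to R\{D_x\}$ in $\K$, which is the
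  canonical map on arcs and has $\rho(x)=(D_x,\iota_x)$.  A {\em refinement} is such
  a morphism followed by an isomorphism.  Refinements are closed under composition
  by \eqref{eq:assoc}.  By construction, every $f:R\to\ov F$ factors as
  $f=\ov{f^\sharp}\circ\rho$.

  Following Weber~\cite{Weber}, a morphism $g:R\to\ov S$ is {\em generic} if, for all
  morphisms of species
  $$
  \alpha:R\to\ov F,\qquad \gamma:F\to G,\qquad \beta:S\to G
  \qquad\text{with}\quad \ov\gamma\alpha=\ov\beta g,
  $$
  there exists $\delta:S\to F$ with $\gamma\delta=\beta$ and $\ov\delta g=\alpha$.
  Uniqueness of $\delta$ is not required.  Indeed, the refinement $\bullet\to\triv$
  that substitutes a circle is fixed by the nontrivial automorphism of $\triv$.
\end{para}

\begin{prop}\label{prop:generic}
  A morphism of $\K$ is generic if and only if it is a refinement.
\end{prop}

\begin{proof}
  Let $g=\rho:R\to R\{D_x\}$, and let $\alpha,\beta,\gamma$ be as above.  Since
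  $\ov\gamma\alpha(x)=(D_x,\beta\iota_x)$, the element $\alpha(x)$ has a
  representative $(D_x,\psi_x)$ with $\gamma\psi_x=\beta\iota_x$.  Use these
  representatives to form $\delta:=\alpha^\sharp$.  Then $\ov\delta\rho=\alpha$.
  Moreover $\gamma\delta$ and $\beta$ agree on $A_R$ and on each $D_x$, so they
  are equal.

  Conversely, let $g$ be generic, and write $g=\ov e\rho$ with $e=g^\sharp$.  Taking
  $(\alpha,\gamma,\beta)=(\rho,e,\id)$ gives $\delta$ with $e\delta=\id$ and
  $\ov\delta g=\rho$.  Since $\rho$ is generic, taking
  $(\alpha,\gamma,\beta)=(g,\delta,\id)$ gives a right inverse of $\delta$.  Hence
  $\delta$ and $e$ are invertible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unital Borisov--Manin morphisms as cospans}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{para}{Amalgams.}\label{amalgam}
  Let $e:R\to R'$ be an embedding and $f:R\to Y$ any morphism of $\K$.  Call a
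  vertex or flag of $R'$ {\em new} if it is not in the image of $e$.  The {\em
  amalgam} of $e$ and $f$ is the pregraph $X$ with
  $$
  A_X:=A_Y+_{A_R}A_{R'},
  $$
  whose vertices and flags are those of $Y$ together with the new ones.  Its
  structure maps are induced from $Y$ and $R'$.  There is an evident morphism of
  species $Y\to X$.  There is also a morphism $R'\to\ov X$, which sends $e(x)$ to
  the image of $f(x)$, and each new vertex to its own corolla.
\end{para}

\begin{lemma}\label{lem:amalgam}
  The free algebra $\ov X$ is the pushout of $\ov Y\leftarrow\ov R\to\ov{R'}$ in the
  category of algebras.  In particular, if $X$ is a graph then it is the pushout of
  $e$ and $f$ in $\K$.
\end{lemma}

\begin{proof}
  A cocone with values in an algebra $F$ is a pair of morphisms of species $u:Y\to
  F$ and $w:R'\to F$ with $uf=we$, where $uf$ is formed using the algebra
  structure.  On arcs, this equation says that $u$ and $w$ define an equivariant map
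  $A_X\to F_0$.  On vertices it prescribes $w(e(x))=uf(x)$.  The prescription is
  unambiguous because $e$ is injective on vertices, and the prescribed element has
  the right colours by the equation on arcs.  The remaining data are the values of
  $u$ on the vertices of $Y$ and of $w$ on the new vertices, subject only to the
  conditions on colours.  By \ref{species}, a cocone is thus the same as a morphism
  $X\to F$.
\end{proof}

\begin{prop}\label{prop:pushout}
  An embedding $e$ and a refinement $\rho$ have a pushout in $\K$,
  $$\xymatrix@C+1em{
    R \ar[r]^{e}\ar[d]_{\rho} & R' \ar[d]^{\rho'} \\
    R\{D_x\} \ar[r]_{e'} & R'\{D'_{x'}\},
  }$$
  where $D'_{e(x)}=D_x$, and $D'_{x'}$ is a corolla if $x'$ is new.  It is also a
  pushout of algebras.  The morphism $\rho'$ is a refinement and $e'$ is an
  embedding.  If $e$ is a grafting, so is $e'$.
\end{prop}

\begin{proof}
  The arc set of the amalgam is the quotient of $A_{R'}+\sum_x A_{D_x}$ by the
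  relations $s(e(r))\sim b(r)^*$ and $s(e(r))^*\sim b(r)$, for $r\in H_R$.  Its
  vertices and flags are those of the $D_x$ and the new ones.  Substituting a
  corolla changes nothing, so the amalgam is $R'\{D'_{x'}\}$, which is a graph by
  \ref{subst}.  The morphism from $R'$ described in \ref{amalgam} is the canonical
  refinement, and $e'$ is an inclusion on vertices that misses exactly the new
  ones.  Now apply Lemma~\ref{lem:amalgam}.
\end{proof}

\begin{para}{Example.}\label{wheel}
  Let $e:C_2\to\Omega$ graft the two ends of a bivalent corolla, so that $\Omega$ is
  the one-vertex wheel.  Let $\rho:C_2\to\triv$ substitute a through-edge.  The
  pushout is $\triv$, with $e'$ invertible.  The generic morphism
  $\rho':\Omega\to\triv$ goes from a graph with no ports to a graph with two.  The
  loop is recorded by the fact that these ports do not come from ports of $\Omega$.
\end{para}

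\begin{para}{Cospans.}
  Graftings and refinements contain the isomorphisms of $\K$ and are closed under
  composition.  By Proposition~\ref{prop:pushout} there is therefore a category
  $\Cosp^+$ whose objects are all graphs, and whose morphisms $T\to R$ are the
  isomorphism classes of cospans $T\to S\leftarrow R$ with first leg a grafting and
  second leg a refinement.  Composition is by pushout.  Allowing all embeddings as
  first legs gives a larger category $\Cosp^{\mathrm{emb}}$.
\end{para}

\begin{theorem}\label{thm:main}
  The category $\Cosp^+$ of cospans of graftings and generic morphisms is isomorphic
  to $\BM^+$.  The isomorphism is the identity on objects and respects disjoint
  union.  On effective morphisms it restricts to the equivalence of
  \cite[Theorem~6.6]{Kock}.
\end{theorem}

\begin{proof}
  Let $h:T\to R$ be a morphism of $\BM^+$.  For $x\in V_R$, let $D_x$ be the
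  $H_x$-graph whose vertices, flags and arcs are the fibres over $x$ of $V_T$, $H_T$
  and $W_h$.  Its involution is $j_h$, and $s$ and $b$ are the inclusions.  Then
  $R\{D_x\}$ has vertices $V_T$, flags $H_T$ and arcs $\Str(h)$.  Condition
  \ref{def:BM+}(iii) says precisely that $h_A$, together with the identity on
  vertices and flags, is an etale morphism $T\to R\{D_x\}$.  Put
  $$
  \Phi(h):=\big(\,T\longrightarrow R\{D_x\}\stackrel{\rho}{\longleftarrow}R\,\big).
  $$
  Renaming $L_h$ gives an isomorphic cospan.

  {\em Surjectivity.}  Every cospan is isomorphic to one whose second leg is a
  canonical refinement $R\to R\{D_x\}$.  Its first leg is bijective on vertices and
  hence on flags, so we may name the vertices and flags of the $D_x$ by those of
  $T$.  This defines $h_V$.  By \eqref{eq:Ngraph}, the set $W_h:=\sum_x A_{D_x}$ has
  the form required in (ii).  The arc map of the first leg is $h_A$.

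  {\em Injectivity.}  Let $\theta:R\{D_x\}\to R\{D'_x\}$ be an isomorphism from
  $\Phi(h)$ to $\Phi(h')$.  It is an isomorphism of graphs by Lemma~\ref{lem:iso}.
  Since it commutes with the first legs, it is the identity on $V_T$ and $H_T$, and
  $\theta h_A=h'_A$.  Since it commutes with the second legs, it respects the maps
  from $A_R$, and there are isomorphisms of $H_x$-graphs $\theta_x:D_x\to D'_x$ with
  $\iota'_x\theta_x=\theta\iota_x$.  These are the identity on vertices and flags,
  so $h_V=h'_V$.  On arcs they form an equivariant bijection $W_h\to W_{h'}$ over
  $V_R$ that fixes $H_T$ and $H_R$.  This is a renaming of $L_h$.  The map it
  induces on strands agrees with $\theta$ on $A_R$ and on $W_h$, so it is $\theta$,
  and it carries $h_A$ to $h'_A$.  Hence $h=h'$.

  {\em Composition.}  Let $k:R\to Q$ have associated graphs $E_z$, for $z\in V_Q$.
  By Proposition~\ref{prop:pushout} and \eqref{eq:assoc}, the composite of $\Phi(h)$
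  and $\Phi(k)$ has apex
  $$
  Q\{E_z\}\{D_x\}\;\cong\;Q\{E_z\{D_x\}\},
  $$
  and its second leg is the canonical refinement for the right-hand side.  The graph
  $\sum_z E_z\{D_x\}$ has vertices $V_T$, flags $H_T$ and arcs
  $W_k\#_{H_R}W_h=W_{kh}$.  So the $E_z\{D_x\}$ are the graphs associated to $kh$.
  On arcs, the pushout morphism from $R\{D_x\}$ to the apex is induced by $k_A$ on
  $A_R$ and by the canonical map on $W_h$.  This is the map $\Str(h)\to\Str(kh)$ of
  \ref{comp}.  Hence $\Phi(kh)=\Phi(k)\Phi(h)$.  For an identity all $D_x$ are
  corollas, and $\Phi(\id)=\id$.  It follows that $\BM^+$ is a category and that
  $\Phi$ is an isomorphism.  It respects disjoint union by construction.

  Finally, suppose $T$ and $R$ have no isolated edges.  The isolated edges of $D_x$
  are its circles and through-edges, so $h$ is effective exactly when all the $D_x$
  are.  In that case $R\{D_x\}$ has no isolated edges, and the first leg is a
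  reduced cover.  These are the cospans of \cite{Kock}, and
  Proposition~\ref{prop:BM} gives the last statement.
\end{proof}

\begin{para}{Remark.}\label{rem:fact}
  By the theorem, every morphism $h$ of $\BM^+$ is a grafting followed by a reversed
  refinement, uniquely up to isomorphism.  The proof of injectivity shows that the
  automorphisms of the cospan are the renamings of $L_h$ that preserve all the data.
  They form the group $\prod_x(\mathbb Z/2\wr\mathfrak S_{m_x})$, where $m_x$ is the
  number of circles of $D_x$ missed by $h_A$.  This group is nontrivial already for
  the morphism $\emptyset\to\bullet$ with one circle.  So the orthogonal
  factorisation system of $\BM$ does not extend to these two classes.
\end{para}

Passing from graftings to embeddings amounts to adjoining indeterminate vertices,
a construction of the kind studied by Hermida and Tennent~\cite{HT}.

\begin{cor}\label{cor:emb}
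  A morphism $T\to R$ of $\Cosp^{\mathrm{emb}}$ is the same as an aggregate $B$
  together with a morphism $h:T+B\to R$ of $\BM^+$, up to isomorphism of $B$.  The
  composite of $(B,h)$ and $(B',k)$ is $\big(B+B',\,k\circ(h+\id_{B'})\big)$.
\end{cor}

\begin{proof}
  An embedding $T\to S$ extends to a grafting $T+B\to S$ with $B$ an aggregate,
  uniquely up to isomorphism of $B$: take the corollas of the new vertices.  By
  Proposition~\ref{prop:pushout}, pushing out a refinement $\rho$ along an embedding
  $R\to S'$ gives the same result as pushing out $\rho+\id_{B'}$ along the
  corresponding grafting $R+B'\to S'$.  Now apply Theorem~\ref{thm:main}.
\end{proof}

Let $\Agg^+\subset\BM^+$ be the full subcategory of aggregates.  Condition (E) is
void there, so a morphism from an aggregate to a corolla is a perfect matching of
all the flags together with a number of circles.  These are the unoriented {\em
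wiring diagrams}, and a general morphism of $\Agg^+$ is a map on vertices with one
such diagram for each vertex of the target.  Thus $\Agg^+$ is the symmetric
monoidal category generated by the operad of wiring diagrams.  Strong symmetric
monoidal functors on it are the algebras for that operad, which are the
(one-coloured, unoriented) {\em circuit algebras}; see \cite{BD,Ray2}.

\begin{cor}\label{cor:ca}
  Circuit algebras in a symmetric monoidal category $\mathcal C$ are equivalent to
  strong symmetric monoidal functors $\BM^+\to\mathcal C$ that invert the graftings.
\end{cor}

\begin{proof}
  Let $\cut(R):=\sum_x C_{H_x}$.  The composition of the data (i) and (ii) does not
  involve arcs, so forgetting $h_A$ defines a symmetric monoidal retraction
  $\cut:\BM^+\to\Agg^+$.  (For $\BM$ this functor appears in \cite{BK}.)  It inverts
  graftings.  The graftings $\cut(R)\to R$ form a monoidal natural transformation,
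  because a morphism out of an aggregate is determined by (i) and (ii).  A functor
  $F$ that inverts graftings is therefore naturally isomorphic to $F\circ\cut$.  So
  restriction to $\Agg^+$ and composition with $\cut$ are inverse equivalences.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Largest classes of morphisms admitting pushouts}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section pushouts are taken in $\K$.  Nothing is assumed about their legs,
and they are not assumed to be pushouts of algebras.  The first obstruction to
their existence comes from counting isolated vertices.

\begin{lemma}\label{lem:count}
  If $P$ is a pushout of $Y\leftarrow R\to S$ in $\K$, then the map
  $$
  \N^{V_P}\longrightarrow \N^{V_Y}\times_{\N^{V_R}}\N^{V_S}
  $$
  is an isomorphism.  In particular, its target is a free commutative monoid.
\end{lemma}

\begin{proof}
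  An $N$-graph over $P+\bullet$ is an $N$-graph over $P$ together with a number of
  copies of $\bullet$.  Hence
  $$
  \Hom_{\K}(G,P+\bullet)=\Hom_{\K}(G,P)\times\N^{V_G}
  $$
  for every graph $G$, and precomposition with a morphism $f$ acts on the second
  factor by $n_f$.  The bijection expressing the universal property at $P+\bullet$
  is thus the product of the displayed map with a map defined on the nonempty set
  $\Hom_{\K}(P,P)$.  So the displayed map is bijective.
\end{proof}

\begin{theorem}\label{thm:left}
  A morphism $f:R\to Y$ of $\K$ admits a pushout along every generic morphism out of
  $R$ if and only if it is an embedding.
\end{theorem}

\begin{proof}
  Sufficiency is Proposition~\ref{prop:pushout}.  For necessity we test $f$ against
  four kinds of refinement.  In the last three, only one vertex $x$ is refined, and
  corollas are substituted into the others.

  {\em Step 1: each $f(x)$ has at most one vertex, and no vertex of $Y$ is used
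  twice.}  Substitute $C_{H_x}+\bullet$ into every vertex $x$.  The matrix of this
  refinement is $(q,q')\mapsto q+q'$, so by Lemma~\ref{lem:count} the monoid
  $$
  M=\{(a,q)\in\N^{V_Y}\times\N^{V_R} \mid q\le n_f\,a\}
  $$
  is free commutative.  Write $\delta_y$ and $\delta_x$ for the basis vectors.
  Every element of $M$ of the form $(\delta_y,q)$ is irreducible, since $a=0$ forces
  $q=0$.  If column $y$ of $n_f$ has sum at least $2$, choose $x$ and $x'$, possibly
  equal, with $\delta_x+\delta_{x'}\le n_f\delta_y$.  Then
  $$
  (\delta_y,\delta_x)+(\delta_y,\delta_{x'})
  =(\delta_y,0)+(\delta_y,\delta_x+\delta_{x'}).
  $$
  If row $x$ has nonzero entries at $y\neq y'$, then
  $$
  (\delta_y,\delta_x)+(\delta_{y'},0)=(\delta_y,0)+(\delta_{y'},\delta_x).
  $$
  Either equation contradicts unique factorisation in $M$.  So all row sums and
  column sums of $n_f$ are at most $1$.

  {\em Step 2: $f(x)$ has no through-edge.}  Let $\rho$ refine $x$ into a sum of
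  univalent corollas, one for each flag.  For any $w$, the graph $w\rho(x)$ is a
  disjoint union of graphs with one boundary port each, so it has no through-edge.
  But a through-edge of $f(x)$ would persist in every $uf(x)$.  There would then be
  no cocone $uf=w\rho$ at all.

  {\em Step 3: $f(x)$ has a vertex.}  Otherwise every $uf(x)$ has the same
  underlying $H_x$-graph as $f(x)$, say with $m$ circles.  Let $\rho$ refine $x$ into
  its corolla together with $m+1$ circles.  These persist in every $w\rho(x)$, and
  again there is no cocone.

  {\em Step 4: $f(x)$ has no circle and no inner edge.}  Let the unique vertex of
  $f(x)$ lie over $y$.  Let $\rho:R\to R+\triv$ refine $x$ into its corolla together
  with one circle $\{c,c^*\}$.  A cocone $uf=w\rho$ with vertex $Z$ gives a morphism
  $u:Y\to Z$ and an arc $d=w(c)$ of $Z$ such that
  \begin{equation}\label{eq:circle}
    \text{some circle of $uf(x)$ has an arc over $d$.}
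  \end{equation}
  Conversely, every pair $(u,d)$ satisfying \eqref{eq:circle} comes from a cocone:
  on $R$, let $w$ be $uf$ with that circle removed from $uf(x)$.  So if $(u_0,d_0)$
  comes from the pushout, every such pair has the form $(\theta u_0,\theta d_0)$ for
  some morphism $\theta$.

  One such pair is the refinement $u_1:Y\to Y+\triv$ that adds a circle at $y$,
  together with an arc $d_1$ of that circle.  Since $d_1\notin u_1(A_Y)$, we get
  $d_0\notin u_0(A_Y)$.  Now consider the circles of $u_0f(x)=f(x)\{u_0(y)\}$.  Those
  coming from circles of $f(x)$ or from cycles are represented by arcs of $f(x)$, so
  they lie over $u_0(A_Y)$.  The circle over $d_0$ must therefore be a circle of
  $u_0(y)$.  Circles persist, so
  \begin{equation}\label{eq:always}
    \text{$u(y)$ has a circle whenever $uf(x)$ has one.}
  \end{equation}
  Taking $u=\id$ shows that $f(x)$ has no circle.  Suppose $f(x)$ has an inner edge.
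  Its flags correspond to two flags $r,r'$ at $y$.  Let $u$ refine $y$ into a
  through-edge joining $r$ and $r'$, together with a corolla on the other flags.
  The inner edge and the through-edge glue to a circle of $uf(x)$, whereas $u(y)$ has
  none.  This contradicts \eqref{eq:always}.

  By Steps 1--4 every $f(x)$ is a corolla, so $f$ is etale.  By Step 1 it is
  injective on vertices.
\end{proof}

Thus $\Cosp^{\mathrm{emb}}$ is the largest category that can be obtained from $\K$
by reversing the generic morphisms and composing by pushout.  To treat the second
leg as well, we need a converse to Lemma~\ref{lem:amalgam}.

\begin{prop}\label{prop:criterion}
  An embedding $e:R\to R'$ and a morphism $f:R\to Y$ have a pushout in $\K$ if and
  only if their amalgam $X$ is a graph.
\end{prop}

\begin{proof}
  Suppose a pushout $P$ exists.  By Lemma~\ref{lem:amalgam} there is a morphism
  $k:X\to\ov P$ through which every Kleisli morphism from $X$ to a graph factors.
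  Since $A_X\to A_P$ is equivariant, the involution on $A_X$ has no fixpoints.

  The fibre product in Lemma~\ref{lem:count} is $\N^{V_X}$ in the present case, so
  $n_k$ is a permutation matrix.  Hence each $k(x)$ has a single vertex, and these
  vertices lie over distinct vertices of $P$.

  Let $Z$ consist of two univalent vertices joined by an inner edge.  Choose an
  equivariant map $A_X\to A_Z$.  Both arcs of $Z$ leave a univalent vertex, so this
  map extends to a morphism $X\to\ov Z$ that sends each vertex to a sum of univalent
  corollas.  This morphism factors through $k$, and through-edges persist, so no
  $k(x)$ has a through-edge.

  It follows that for each flag $r\in H_x$, the arc $b(r)^*$ of $k(x)$ is $s$ of a
  flag of $k(x)$.  Let $\hat r\in H_P$ be the image of that flag.  The map
  $r\mapsto\hat r$ is injective on each $H_x$, and flags at distinct vertices go to
  distinct vertices.  So it is injective on $H_X$.  Since $k(s(r))=s(\hat r)$ and $P$
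  is a graph, the map $s:H_X\to A_X$ is injective.
\end{proof}

\begin{para}{Port-preserving morphisms.}\label{def:pp}
  Call a morphism $f:R\to Y$ of $\K$ {\em port-preserving} if
  \begin{enumerate}
    \item[(P1)] its arc map restricts to an injection $\partial R\to\partial Y$, and
    \item[(P2)] $f^{-1}(f(a))=\{a\}$ for every arc $a$ of an isolated edge of $R$.
  \end{enumerate}
  Refinements are port-preserving, by \eqref{eq:ports} and because the gluing
  relations do not involve isolated edges of $R$.  Other examples are inclusions of
  summands, and etale morphisms between graphs without ports.
\end{para}

\begin{theorem}\label{thm:right}
  For a morphism $f:R\to Y$ of $\K$, the following are equivalent:
  \begin{enumerate}
    \item[\rm(a)] $f$ is port-preserving;
    \item[\rm(b)] $f$ admits a pushout along every embedding;
    \item[\rm(c)] for each aggregate $B$, the morphism $f+\id_B$ admits a pushout along
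    every grafting.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Assume (a), and let $e:R\to R'$ be an embedding.  We show that the amalgam $X$ is a
  graph.  This involves only the arc map of $f$.  By (P1) and (P2), each isolated
  edge of $R$ maps to an isolated edge of $Y$ that is hit by no other edge.  Deleting
  these edges from $A_R$ and $A_Y$ does not change $X$, so we may assume that $R$ has
  none.  Then
  $$
  A_R=J+\partial R+(\partial R)^*,
  $$
  where $J$ is the set of arcs of inner edges.  The map $e$ is injective on
  $s(H_R)=J+(\partial R)^*$, and hence also on $J+\partial R$.  So each arc in $e(J)$
  has a single preimage, and it can be omitted when forming the pushout $A_X$.  This
  gives
  $$
  A_X=A_Y\ \#_{\partial R}\ \big(A_{R'}\setminus e(J)\big),
  $$
  glued along the injections $a\mapsto f(a)$ and $a\mapsto e(a^*)$.  The image of the
  first consists of ports, so it avoids $s(H_Y)$.  The arcs $s(r)$ of new flags $r$
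  lie outside $e(s(H_R))$, which contains $e(J)$ and the image of the second.  By
  Lemma~\ref{lem:glue}, $X$ is a graph.  This proves (b).  It also proves (c), since
  $f+\id_B$ is port-preserving.

  For the converses we use Proposition~\ref{prop:criterion}.  Form $R'$ from $R$ by
  adding, for each port $a$, a univalent vertex with flag $r_a$ and $s(r_a)=a$.  Let
  $B$ be the sum of the corollas of the added vertices.  The amalgam of the embedding
  $R\to R'$ with $f$ equals that of the grafting $R+B\to R'$ with $f+\id_B$.  It is
  $Y$ with extra flags $r_a$ satisfying $s(r_a)=f(a)$.  Under (b) or (c) it is a
  graph, which gives (P1).

  Suppose that $a$ belongs to an isolated edge and that $f(a)=f(a')$ with $a'\ne a$.
  Then $a'\neq a^*$, because $A_Y$ has no fixpoints.  Let $R'$ be $R$ without the
  edge of $a$.  Let $e:R\to R'$ be the grafting that sends $a^*$ to $a'$ and is the
  identity on $R'$.  In the amalgam we have
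  $$
  f(a)^*\sim e(a^*)=e(a')\sim f(a')=f(a),
  $$
  so the involution has a fixpoint.  This contradicts both (b) and (c), and proves
  (P2).
\end{proof}

\begin{cor}
  Embeddings and port-preserving morphisms are closed under composition and under
  pushout along each other, so they define a category of cospans.  It is the largest
  possible one, in the following sense.  Let $\mathcal E$ and $\mathcal M$ be classes
  of morphisms of $\K$ admitting pushouts along each other.  Suppose that $\mathcal
  E$ contains the graftings, and that $\mathcal M$ contains the generic morphisms and
  is closed under disjoint union.  Then $\mathcal E$ consists of embeddings and
  $\mathcal M$ consists of port-preserving morphisms.
\end{cor}

\begin{proof}
  By Proposition~\ref{prop:criterion}, any pushout of an embedding is the embedding
  $Y\to X$ into the amalgam.  Pasting of pushout squares then shows that property (b)
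  is closed under composition and under pushout along embeddings.  The last
  statement follows from Theorem~\ref{thm:left} and from (c)$\Rightarrow$(a).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vertexless loops and labelled graphs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We give two variants of Theorem~\ref{thm:main}.  The maximality results of the
previous section are proved only for $\K$.

\begin{para}{Graphs with circles.}
  By Example~\ref{wheel}, a vertexless loop distinct from $\triv$ cannot arise as
  the expected pushout in a full subcategory of algebras.  It does arise if fewer
  morphisms are allowed, as in the extended graphical category of \cite{HRY1}.

  A {\em graph with circles} is a graph $R$ with an invariant subset
  $L_R\subset\partial R$.  It is an $N$-graph for $N=\partial R\setminus L_R$, so it
  has a tautological element $[R]\in\ov R[N]$.  Call an element $(D,\phi)$ of $\ov R$
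  {\em admissible} if $\phi(L_D)\subset L_R$.  Let $\K^\circ$ be the category of
  graphs with circles and those Kleisli morphisms $f:R\to Y$ for which the algebra
  map $f_*:\ov R\to\ov Y$ preserves admissible elements.  A {\em refinement} in
  $\K^\circ$ is a refinement $\rho:R\to S$ with
  $$
  L_S=\partial S\setminus\rho(\partial R\setminus L_R),
  $$
  so that $\rho_*[R]=[S]$.

  On the elementary side, call a strand of $h:T\to R$ {\em closed} if it contains no
  element of $H_T$ and no element of $\partial R\setminus L_R$.  Let $\BM^\circ$ have
  the graphs with circles as objects, and as morphisms those $h$ of $\BM^+$ for which
  $h_A(L_T)$ consists of closed strands.
\end{para}

\begin{prop}
  Embeddings and refinements admit pushouts along each other in $\K^\circ$, given as
  in Proposition~\ref{prop:pushout}.  The category of cospans of graftings and
  refinements in $\K^\circ$ is isomorphic to $\BM^\circ$.
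\end{prop}

\begin{proof}
  We claim that $f$ lies in $\K^\circ$ as soon as $f_*[R]$ is admissible.  Write
  $f(x)=(D_x,\phi_x)$.  An admissible $\phi:D\to R$ induces an etale morphism
  $D\{D_{\phi(v)}\}\to R\{D_x\}$ over $Y$.  It takes the circles of $D$ and of the
  $D_{\phi(v)}$ to circles.  It preserves the arrows drawn in the proof of
  Lemma~\ref{lem:glue}, so it takes cycles to cycles.  This proves the claim.

  It follows that refinements lie in $\K^\circ$, and that an etale morphism does so
  exactly when it takes circles to circles.  It also follows that if $\rho$ is a
  refinement and $k\rho$ lies in $\K^\circ$, then so does $k$.

  In the square of Proposition~\ref{prop:pushout}, give the pushout the circles that
  make $\rho'$ a refinement.  Then $e'$ lies in $\K^\circ$, because
  $e'\rho=\rho'e$ does.  For a cocone in $\K^\circ$, the induced morphism $k$ lies in
  $\K^\circ$, because $k\rho'$ does.  So the square is a pushout in $\K^\circ$.

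  Finally, the circles of the apex of a cospan are determined by the second leg.  For
  $\Phi(h)$ their arcs are the closed strands.  Now apply Theorem~\ref{thm:main}.
\end{proof}

In $\K^\circ$ the pushout of Example~\ref{wheel} is the vertexless loop.

\begin{para}{Labelled graphs.}
  Let $\Lambda$ be a graphical species, and call a graph {\em labelled} if it has a
  morphism to $\Lambda$.  Let $\mathcal W\subset\ov\Lambda$ be a subspecies containing
  the image of the unit, and let $\lambda:\mathcal W\to\Lambda$ be a retraction of the
  unit.  Assume the following closure property, similar to that of the pasting schemes
  of \cite{YJ}: if $D\in\mathcal W[N]$, and if $D_x\in\mathcal W[H_x]$ are such that
  $\lambda(D_x)$ is the label of $x$, then
  $$
  D\{D_x\}\in\mathcal W[N]\qquad\text{and}\qquad\lambda(D\{D_x\})=\lambda(D).
  $$
  Substitution then makes $F\mapsto\ov F\times_{\ov\Lambda}\mathcal W$, with structure
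  map $\lambda$, a monad on species over $\Lambda$.  Let $\K_{\mathcal W}$ be its
  Kleisli category on labelled graphs.  Its morphisms are the morphisms $f$ of $\K$
  that preserve the colours of arcs and satisfy, for every vertex $x$,
  \begin{equation}\label{eq:W}
    f(x)\in\mathcal W,\qquad \lambda(f(x))=\text{the label of }x .
  \end{equation}
  Embeddings, graftings and refinements are defined by the underlying morphisms of
  $\K$.

  A morphism $T\to R$ of $\BM_{\mathcal W}$ consists of data $h$ as in \ref{def:BM+}
  and an equivariant map $\Str(h)\to\Lambda_0$ compatible with the colours of $A_T$
  and $A_R$, taken together up to renaming of $L_h$.  The graphs $D_x$ of the proof
  of Theorem~\ref{thm:main} are then labelled, with vertex labels taken from $T$, and
  they are required to satisfy \eqref{eq:W}.  For composition, note that $\Str(kh)$
  is the pushout of $\Str(h)\leftarrow A_R\to\Str(k)$, so it inherits a colouring.
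\end{para}

\begin{prop}
  Embeddings and refinements admit pushouts along each other in $\K_{\mathcal W}$,
  given as in Proposition~\ref{prop:pushout}.  The category of cospans of graftings
  and refinements in $\K_{\mathcal W}$ is isomorphic to $\BM_{\mathcal W}$.
\end{prop}

\begin{proof}
  The amalgam inherits a labelling.  The two morphisms into it satisfy \eqref{eq:W},
  since their values are corollas or the given $D_x$.  Every arc and vertex of the
  amalgam comes from one of the two graphs, with the same label, and the morphism
  induced by a cocone takes there the same value as the corresponding leg.  So it lies
  in $\K_{\mathcal W}$ if the cocone does.

  A cospan in $\K_{\mathcal W}$ is a cospan in $\K$ with a labelling of the apex for
  which both legs lie in $\K_{\mathcal W}$.  For $\Phi(h)$, the first leg determines
  the labels of the vertices.  What remains is the colouring of $\Str(h)$, subject to
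  the stated conditions.  By the proof of Theorem~\ref{thm:main}, isomorphisms of
  cospans are renamings of $L_h$, and the composition laws agree.
\end{proof}

\begin{para}{Examples.}
  Let $\Lambda$ be terminal.  Taking for $\mathcal W$ the effective graphs gives back
  the monad of \cite{Kock}.  Taking the connected graphs, including the single
  through-edge and the single circle, gives the monad for unital modular operads
  \cite{Ray1,HRY2}, which is the one intended in \cite{JK}.  If $\Lambda$ is the
  species of edge orientations, then all graphs, connected graphs, acyclic graphs and
  connected acyclic graphs give the cospan descriptions for unital wheeled props,
  wheeled properads, props and properads.  (A circle is not acyclic.)  In the case of
  props, the empty graph supplies the neutral $(0,0)$-operation whose absence from
  $\BM$ is noted in \cite[4.7]{Kock}.
\end{para}

\end{document}
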